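# Splitting broad beams into arbitrary arrays of dissipative spatial solitons: stability for all propagation distances

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that a broad beam can be converted into any prescribed array of two-dimensional (2D) dissipative solitons in the cubic-quintic (CQ) complex Ginzburg-Landau (CGL) model, using only a real grating and a phase mask. The grating consists of identical graded wells, arranged periodically or not. The mask selects which wells are lit, and the pattern persists, to any prescribed accuracy, for all propagation distances. The estimates do not depend on the number of solitons, which may be infinite. We also construct a fixed periodic structure that splits broad beams according to an explicit threshold rule, turning fundamental beams into solid arrays and vortical beams into annular ones. Stability of the individual soliton is proved by means of a Lyapunov functional, under an elementary inequality for the coefficients. We verify this inequality in a range that contains the medium in which beam splitting was originally simulated.

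## I. Introduction

Spatial soliton arrays (SSAs) in media with gain and loss are natural candidates for multi-pixel optical memories. The CQ-CGL equation is their standard model, and transverse gratings are known to stabilize multi-peak states in it [1]. He, Malomed, Ye, Dong, Qiu, Wang and Hu [2] showed by simulations that a sharp grating, or a phase mask, splits a broad beam into an SSA. They obtained solid, annular, hexagonal and quasi-crystalline examples, and suggested that masks can produce any desired structure. Later studies generated clusters from phase-modulated necklace beams [3], from kicked solitons in a grating [4], and by scattering on a localized potential [5]. In these works the outcome is found numerically, and stability is tested over a finite distance.

Rigorous theory has taken a different route. Stable pulses were constructed in one dimension near the conservative limit [6], and standing waves on bounded domains were obtained by perturbation and bifurcation arguments [7,8]. General multi-pulse theories [9,10] concern widely separated pulses and take the spectrum of one pulse as a hypothesis. So does the recent study of 2D CQ-CGL clusters in Ref. [11]. We know of no proof that a broad beam evolves into a stable 2D array in this model.

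In this work we give such a proof, for arbitrary patterns and for the very medium used in Ref. [2]. None of its coefficients is treated as small, and no spectral property is assumed. We use the freedom to design the grating, whose wells differ from the raised-cosine (RC) and Kronig-Penney (KP) cells of Ref. [2].

Several ingredients have precedents. Choosing a potential to fit a profile is the inverse method of, e.g., Ref. [12]. Persistence of arbitrary patterns in weakly coupled bistable units is known for discrete networks [13]. Our barriers work by phase mixing combined with diffusion, as in enhanced dissipation [14], and our masks use the duty-cycle encoding of binary holography [15]. The new elements are the stability criterion for the soliton and the control of the whole evolution, uniformly in the size of the array.

Section II introduces the model. Section III proves that the grating traps arbitrary arrays (Theorem 1). Section IV generates them from broad beams (Theorems 2 and 3), and Section V concludes the paper.

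## II. The model

The equation of Ref. [2] can be written as

$$u_z=D\Delta u+F(u)-iV(x,y)u,\qquad F(u)=[\Gamma(|u|^2)+iN(|u|^2)]u, \tag{1}$$

where $V$ is real, $D=\beta+i/2$, $\Gamma(\rho)=\delta+\varepsilon\rho+\mu\rho^2$, and $N(\rho)=\rho+\nu\rho^2$. The medium simulated there is

$$\delta=-0.5,\quad \beta=0.5,\quad \nu=-0.01,\quad \mu=-1,\quad \varepsilon=2.5. \tag{2}$$

More generally, we assume

$$\beta,\varepsilon>0,\qquad \delta,\mu<0,\qquad 3\varepsilon^2>16\delta\mu,\qquad 4\nu^2<5\mu^2. \tag{3}$$

Then $\Gamma$ has positive roots $\rho_-<\rho_+$, and $c=(\rho_+-3\rho_-)/2$ is positive. Put $\kappa=1/(2\beta)$ and

$$g=\rho\Gamma',\qquad h=\rho N',\qquad q=\frac{(1-\kappa^2)g+2\kappa h}{1+\kappa^2},\qquad W=|\mu|\Big(c\rho_++\frac{\rho^2-2c\rho}{3}\Big).$$

Our last assumption is that, for some constant $\tau>0$,

$$W(\rho)>T(\rho):=\frac{(q(\rho)+\tau)^2}{4\tau}\qquad\text{for }0\le\rho\le\rho_+. \tag{4}$$

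Conditions (3) and (4) define an open set of coefficients. We show below that it contains (2).

The soliton profile $R(r)$ is a positive solution, constructed in Lemma 1, of

$$\beta\Delta R+\Gamma(R^2)R=0\ \text{ in }\Omega=\{r<\ell\},\qquad R(\ell)=0. \tag{5}$$

Take any finite or infinite set of sites $\mathbf r_n$ with mutual distances at least $d$, where $d>2\ell$ is fixed. Let $\Omega_n$ and $R_n$ be the translates of $\Omega$ and $R$ to these sites. The grating is

$$V=N(R_n^2)-\kappa\Gamma(R_n^2)\ \text{ in each well }\Omega_n,\qquad V=\alpha\Phi(x,y)\ \text{ elsewhere}. \tag{6}$$

Here $\alpha$ is large, and $\Phi$ is a fixed, nonconstant, real, doubly periodic trigonometric polynomial. An example is the RC function $\cos^6(\pi x/d)+\cos^6(\pi y/d)$. We call the region outside the wells the *barrier*.

The *single-well problem* is Eq. (1) in $\Omega$, with this $V$ and zero boundary values. Since $D=\beta(1+i\kappa)$, each $e^{i\vartheta}R$ is an exact stationary solution of it.

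In the direction $(a+ib)u/|u|$, the quadratic form of the differential of $F$ has leading part $|u|^4(5\mu a^2+4\nu ab+\mu b^2)$. This is negative definite by (3), so

$$\mathrm{Re}\,[(F(u_1)-F(u_2))\overline{(u_1-u_2)}]\le C|u_1-u_2|^2. \tag{7}$$

Let $\varpi=e^{-|\mathbf r-\mathbf r_0|}$. The monotonicity method [16,17] gives a unique global solution of Eq. (1) for data in $L^2(\varpi)$. It belongs to $C_zL^2\cap L^2_zH^1\cap L^6_zL^6$, with weight $\varpi$, on bounded intervals of $z$. The same holds, without the weight, for the single-well problem.

Multiply Eq. (1) by $\varpi\bar u$, take the real part, and use $|\nabla\varpi|\le\varpi$. The potential drops out, and the local power $P=\int\varpi|u|^2$ obeys

$$P'+P+\int\varpi\,(\beta|\nabla u|^2+|\mu||u|^6)\le M_0. \tag{8}$$

Similarly, by (7), any two solutions satisfy

$$\int\varpi|u_1-u_2|^2(z)\le e^{Cz}\int\varpi|u_1-u_2|^2(0). \tag{9}$$

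The constants depend only on the medium. For $M\ge M_0$, let $\mathcal B_M$ be the class of fields with $P\le M$ for every center $\mathbf r_0$. By (8), the evolution preserves this class. Below, $\|\cdot\|$ is the $L^2$ norm.

## III. Trapping of soliton arrays by the material grating

### 1. A single well

**A. The profile**

From now on $\rho=R^2$ and $R_+=\sqrt{\rho_+}$. Define the Dirichlet operators

$$H=-\beta\Delta-\Gamma(\rho),\qquad B=H-g(\rho).$$

**Lemma 1.** *For every sufficiently large $\ell$, Eq. (5) has a radial solution with $0<R<R_+$ in $\Omega$, such that $B-T(\rho)\ge\gamma$ for some $\gamma>0$.*

*Proof.* Solve the radial equation with $R'(0)=0$ and $R(0)$ slightly below $R_+$. Put

$$G=\int_\rho^{\rho_+}\Gamma=\frac{|\mu|}{3}(\rho_+-\rho)^2(\rho+c),\qquad \mathcal D=G-\beta R'^2,\qquad \xi=\mathcal D/G.$$

Then $\mathcal D'=2\beta R'^2/r$, so $0\le\xi\le1$. As long as $R$ is positive and decreasing, for $r\ge r_1$,

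$$\mathcal D(r)\le\mathcal D(r_1)+\frac2{r_1}\int_0^{R_+}\sqrt{\beta G}\,dR.$$

Choosing first $r_1$ large and then $R(0)$ close to $R_+$ shows that $\sup\mathcal D\to0$ as $R(0)\to R_+$.

While $\rho>\rho_-$ we have $(rR')'<0$, so $\rho$ decreases to $\rho_-$ at a finite radius. After that, $\beta R'^2\ge G(0)-\sup\mathcal D>0$. Hence $R$ crosses zero transversally at a radius $\ell$. This radius depends continuously on $R(0)$ and tends to infinity as $R(0)\to R_+$.

Now let $\phi_1=R\sqrt{\rho_+-\rho}$. The chain rule and Eq. (5) give

$$-\frac{\beta\Delta\phi_1}{\phi_1}=\frac{\rho_+-2\rho}{\rho_+-\rho}\,\Gamma+\frac{3\rho_+-2\rho}{(\rho_+-\rho)^2}\,G(1-\xi).$$

Therefore $B\phi_1=(W-Y\xi)\phi_1$, where $Y=|\mu|(\rho_+-2\rho/3)(\rho+c)$. Also $BR=-gR$. For $\phi=\phi_1+\sigma R$ we obtain

$$(B-T)\phi=R\,\Xi,\qquad \Xi=\sqrt{\rho_+-\rho}\,(W-T-Y\xi)+\sigma(-g-T). \tag{10}$$

At $\rho_+$ we have $-g=2W>T$. Together with (4), this lets us fix a small $\sigma>0$ such that $\Xi$, with $\xi$ set to zero, is positive on $[0,\rho_+]$. Since $\xi\le\xi^{1/4}$, the omitted term is at most $C\mathcal D^{1/4}$, which tends to zero.

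Thus $(B-T)\phi\ge\gamma\phi$ for large $\ell$. The claim follows from the ground-state identity

$$\langle a,(B-T)a\rangle=\int\frac{(B-T)\phi}{\phi}|a|^2+\beta\int\phi^2|\nabla(a/\phi)|^2,\qquad a\in C_c^\infty(\Omega).\qquad\square$$

**B. Stability of the soliton**

Fix such an $\ell$. Let $\mathcal O$ denote either the *lit* state $\{e^{i\vartheta}R:\vartheta\in\mathbb R\}$ or the *dark* state $\{0\}$.

**Lemma 2.** *There are $\eta_0>0$ and $Z_0>1$ such that every single-well solution $v$ with $\mathrm{dist}_{L^2}(v(0),\mathcal O)\le\eta_0$ satisfies*

$$\mathrm{dist}_{L^2}(v(z),\mathcal O)\le\tfrac12\,\mathrm{dist}_{L^2}(v(0),\mathcal O),\qquad Z_0\le z\le2Z_0.$$

*Proof.* Linearization with $v=R+a+ib$ gives

$$a_z=-Ha+\kappa Hb+2ga,\qquad b_z=-Hb-\kappa Ha+2ha.$$

In terms of $p=a+\kappa b$ and $K=B-q$, this becomes

$$a_z=-2Ba+Hp,\qquad p_z=-(1+\kappa^2)Ka. \tag{11}$$

Because $HR=0$ and $R>0$, the operator $H$ is nonnegative, with kernel spanned by $R$. Because $T\ge q$, Lemma 1 gives $K\ge\gamma$. Thus

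$$E=(1+\kappa^2)\langle a,Ka\rangle+\langle p,Hp\rangle$$

is nonnegative. Along solutions of (11), including complex ones, the cross terms cancel:

$$E_z=-4(1+\kappa^2)\,\mathrm{Re}\langle Ka,Ba\rangle.$$

The operators $K$ and $B$ do not commute, so their positivity alone does not fix the sign. However, completing the square gives

$$\mathrm{Re}\langle Ka,Ba\rangle=\Big\|\Big(B-\frac{q+\tau}{2}\Big)a\Big\|^2+\tau\langle a,(B-T)a\rangle\ge\tau\gamma\|a\|^2. \tag{12}$$

Consider an eigenmode with eigenvalue $\lambda$ and $\mathrm{Re}\,\lambda\ge0$. Then $E_z=2(\mathrm{Re}\,\lambda)E\ge0$, so (12) forces $a=0$. Equation (11) now gives $Hp=0$ and $\lambda p=0$. Hence $\lambda=0$, and the mode is the phase rotation $(0,R)$.

A generalized eigenvector $(a,p)$ would produce the solution $(a,p+zR)$, along which $E$ is constant. Again $a=0$, and the second equation in (11) reads $R=0$, which is false. So zero is algebraically simple.

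The linearized operator $\mathcal L$ is sectorial with compact resolvent. Consequently, for some $\gamma_1>0$, in $H^1_0$,

$$e^{z\mathcal L}\psi=i\vartheta R+O(e^{-\gamma_1z}\|\psi\|_{H^1}),\qquad|\vartheta|\le C\|\psi\|_{H^1}.$$

The map $F:H_0^1\to L^2$ is smooth in 2D, so the nonlinear flow depends smoothly on the data [18]. The solution starting from $R+\psi$, with $\psi$ small, is therefore within

$$\big(Ce^{-\gamma_1z}+C_z\|\psi\|_{H^1}\big)\|\psi\|_{H^1} \tag{13}$$

of $\mathcal O$, where $C_z$ is bounded on bounded intervals.

For $L^2$ data, (7) gives $\int_0^1\|v-R\|_{H^1}^2dz\le C\|v(0)-R\|^2$. Rotate the phase so that $R$ is the point of $\mathcal O$ nearest to $v(0)$, and apply (13) from a suitable $z_1\in(0,1)$. Choosing first $Z_0$ large and then $\eta_0$ small proves the claim. For the dark state the same argument applies, since the linearized spectrum lies in $\mathrm{Re}\,\lambda\le\delta<0$. $\square$

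**C. Explicit parameters**

**Proposition.** *Conditions (3) and (4) hold, with $\tau=2$, for*

$$\delta=-0.5,\quad\varepsilon=2.5,\quad\mu=-1,\quad\beta\ge0.5,\quad-0.5\le\nu\le0.$$

*For the medium (2), Lemma 1 holds for every $\ell\ge9$.*

*Proof.* Condition (3) is immediate. We have $\rho_\pm=(5\pm\sqrt{17})/4$ and $c=0.81155\ldots$, so

$$W\ge1.85-0.542\rho+\rho^2/3>1.62.$$

The middle expression also exceeds $(\rho+2)^2/8$, because the difference has a negative discriminant. Thus (4) holds wherever $-5.6\le q\le\max(1.6,\rho)$.

Write $q=g\cos\varphi+h\sin\varphi$, with $\varphi=2\arctan\kappa\in(0,\pi/2]$. On $[0,\rho_+]$ we have $-4.71<g<0.79$ and $-2.93<\rho-\rho^2\le h\le\rho$. If $g\le0$, then $-5.55<q\le\rho$. If $g>0$, then $\rho<1.25$ and $|q|<1.5$. This proves (4).

For the medium (2), take $\sigma=0.02$ in (10). Here $q=\rho-0.02\rho^2$, and direct evaluation gives:

- $W-T$ decreases on $[0,2]$ and exceeds $0.16$ on $[2,\rho_+]$.
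- $-g-T\ge1.885\rho^2-3\rho-0.5$. This bound exceeds $-1.7$ everywhere, $0$ for $\rho\ge1.75$, and $2.4$ for $\rho\ge2.28$.
- $Y\ge1.85$ on $[0,\rho_+]$, and $Y\le2.664$ on $[2,\rho_+]$.

Let $r_2$ be the radius at which $\rho=2$, and suppose $r_2\ge7$. The ratio $\zeta=-R'/\sqrt{2G}$ satisfies $\xi=1-\zeta^2$ and

$$\zeta'=\omega(1-\zeta^2)-\zeta/r,\qquad\zeta(0)=0,\qquad\omega=\frac{2R(\rho-\rho_-)}{\sqrt{2(\rho+c)/3}}.$$

For $r\le r_2$ we have $\omega\ge3.67$. Comparison with the constant-coefficient equation, followed by the bound of Ref. [19], gives

$$\zeta\ge\frac{I_1(t)}{I_0(t)}\ge\frac{t}{1/2+\sqrt{t^2+9/4}},\qquad t=3.67r.$$

We check $\Xi>0$ in three zones.

*For $5\le r\le r_2$,* we have $\zeta\ge0.97$ and $\xi\le0.059$. Hence $Y\xi<0.16$, and $\Xi>0$.

*For $r\le5$,* note that on $[5,r_2]$

$$(\ln\sqrt{\rho_+-\rho})'=\zeta R\sqrt{2(\rho+c)/3}\ge1.87.$$

Hence $\sqrt{\rho_+-\rho}\le0.53e^{-3.74}<0.013$ for $r\le5$. This gives $\Xi\ge0.048-0.035>0$.

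*For $r\ge r_2$,* put $I(R)=\int_R^{R_+}(\rho_+-s^2)\,ds$. At $r_2$ we have $\xi\le0.0411$, so $\mathcal D\le0.00304<0.225I$. Beyond $r_2$,

$$\mathcal D'\le\sqrt{2G}\,|R'|/7\le0.206\,I(R)'.$$

Thus $\mathcal D\le0.225I$ persists while $R$ decreases. Equivalently,

$$Y\xi\le J(\rho):=0.225\,\frac{(\rho_+-2\rho/3)(2R_++R)}{(R_++R)^2}.$$

Both $J$ and $W-T$ decrease on $[0,2]$, so their endpoint values give the following bounds.

| $\rho$ | $[0,0.25]$ | $[0.25,1]$ | $[1,1.5]$ | $[1.5,1.75]$ | $[1.75,2]$ |
|---|---|---|---|---|---|
| $W-T\ge$ | 1.10 | 0.53 | 0.297 | 0.224 | 0.181 |
| $J\le$ | 0.68 | 0.42 | 0.232 | 0.164 | 0.136 |

For $\rho\le1.75$ it follows that $\Xi\ge0.72\times0.06-0.034>0$. On the last interval both terms of $\Xi$ are positive.

Finally, $\xi\le0.68/1.85$ in the third zone. So $\zeta>0.79$, and $R$ keeps decreasing until it vanishes, with

$$\ell-r_2\le\int_0^{\sqrt2}\frac{dR}{0.79\sqrt{2c/3}\,(\rho_+-R^2)}<2.$$

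Increase $R(0)$ from the largest value at which $r_2=7$ towards $R_+$. Then $\ell$ varies continuously from below $9$ to infinity. $\square$

### 2. The full grating

**A. Decoupling of the wells**

The barrier is purely refractive and provides no additional linear absorption. Nevertheless, it imprints large phase gradients on the field, which the viscosity then removes.

**Lemma 3.** *Let $u_j$ solve Eqs. (1) and (6), with data in $\mathcal B_M$ and $\alpha_j\to\infty$. The sites may depend on $j$.*

*(i) For any unit disks $Q_j$, the $L^2$ norm of $u_j(1)$ over the barrier part of $Q_j$ tends to zero.*

*(ii) Choose one well for each $j$ and translate it to $\Omega$. If $u_j(0)\to v_0$ weakly in $L^2(\Omega)$, then $u_j\to v$ in $C([1,Z];L^2(\Omega))$ for every $Z$. Here $v$ is the single-well solution with data $v_0$.*

*Proof.* By (8), $u_j$ is bounded in $L^\infty_zL^2\cap L^2_zH^1\cap L^6_zL^6$ over any disk $Q$ of fixed radius, for $0\le z\le Z+1$. The bounds are uniform in the position of $Q$. Also $L^{6/5}\subset H^{-1}$ in 2D. Hence $f=D\Delta u+F(u)$ is locally bounded in $L^{6/5}_zH^{-1}$.

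*Step 1: the barrier empties on average.* Let $\chi$ be a compactly supported Lipschitz cutoff in the barrier, with $|\nabla\Phi|$ bounded below on its support. For $1\le s\le\alpha$, integration of Eq. (1) gives

$$\chi e^{is\Phi}u(z+s/\alpha)-\chi u(z)=\int_0^{s/\alpha}e^{i\alpha t\Phi}\chi f(z+t)\,dt.$$

By Hölder's inequality, the right side has $H^{-1}$ norm at most $Cs(s/\alpha)^{1/6}$. One integration by parts along $\nabla\Phi/|\nabla\Phi|^2$ gives

$$\Big|\int\chi^2e^{is\Phi}u(z+s/\alpha)\,\bar u(z)\Big|\le\frac Cs\,\|\chi u(z+s/\alpha)\|_{H^1}\|\chi u(z)\|_{H^1}.$$

Pair the first identity with $\chi u(z)$, integrate in $z$, and take $s=\alpha^{1/13}$. The result is

$$\int_0^Z\|\chi u\|^2dz\le C\alpha^{-1/13}.$$

The critical set of $\Phi$ has zero area. So we can take $\chi=1$ on the barrier part of $Q$, apart from a set of arbitrarily small area, with constants uniform in $j$ and in the position of $Q$. The $L^6$ bound controls the contribution of that set. Therefore

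$$\int_0^Z\!\!\int_{Q\cap\,\mathrm{barrier}}|u_j|^2\to0. \tag{14}$$

*Step 2: the limit in a well.* In $\Omega$ the potential does not depend on $j$, so $\partial_zu_j$ is bounded in $L^{6/5}_zH^{-1}(\Omega)$. By the Aubin-Lions lemma [16] and the Arzelà-Ascoli theorem, a subsequence converges in $L^2((0,Z)\times\Omega)$ and in $C([0,Z];H^{-1}(\Omega))$. Then $F(u_j)$ converges weakly in $L^{6/5}$ to $F$ of the limit.

The weak $L^2_zH^1$ limit on the larger disk $r<d/2$ vanishes outside $\Omega$, by (14). The limit thus has zero boundary values. By uniqueness it equals $v$, and the whole sequence converges.

*Step 3: convergence at each distance.* For a Lipschitz cutoff $\chi$, the power balance gives $\frac d{dz}\|\chi u_j\|^2\le C$. Hence

$$\|\chi u_j(z)\|^2\le\frac1t\int_{z-t}^z\|\chi u_j\|^2dz'+Ct,\qquad0<t\le1\le z. \tag{15}$$

Fix $\ell<\ell'<d/2$. Take $\chi=1$ on $r\le\ell'$, with support in $r<d/2$, and let $z_j\to z_*\in[1,Z]$. Letting first $j\to\infty$ and then $t\to0$ in (15) gives

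$$\limsup\|\chi u_j(z_j)\|\le\|v(z_*)\|.$$

Step 2 gives weak convergence of $u_j(z_j)$ to $v(z_*)$ in $L^2(\Omega)$. Together, these facts imply that $\chi u_j(z_j)$ converges strongly to $v(z_*)$, extended by zero. This proves (ii).

Applied along subsequences, it also proves (i) on the rings $\ell<|\mathbf r-\mathbf r_n|<\ell'$, of which only boundedly many meet $Q_j$. On the remaining barrier part of $Q_j$, use (14) and (15) with a cutoff supported in the barrier. $\square$

**B. Stability of arbitrary arrays**

Let $e_n(z)$ be the $L^2(\Omega_n)$ distance of $u(z)$ from a chosen state of the $n$th well, lit or dark. We call the well *lit* or *dark*, to accuracy $\eta$, if the corresponding distance is at most $\eta$.

**Theorem 1.** *Assume (3) and (4), and take $R$ from Lemma 1. Given $0<\eta\le\eta_0$, $M\ge M_0$ and $Z\ge1$, there are $\alpha_0$ and $\eta_1>0$ such that the following holds for all $\alpha\ge\alpha_0$, all sets of sites, and all inputs in $\mathcal B_M$.*

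*(a) For all $z\ge1$, the norm of $u(z)$ over the barrier part of any unit disk is at most $\eta$.*

*(b) If $e_n(0)\le\eta_0$, then*

$$e_n(z)\le2^{-\lfloor z/Z_0\rfloor}e_n(0)+\eta/2\qquad\text{for all }z\ge Z_0.$$

*(c) Suppose $\|u(0)-sR_n\|_{H^{-1}(\Omega_n)}\le\eta_1$, where $s=0$ or $|s|=1$. Then the well is dark or lit, respectively, for all $z\ge1$. Moreover, $\|u(z)-sR_n\|_{L^2(\Omega_n)}\le\eta$ for $1\le z\le Z$.*

*Proof.* Since $\mathcal B_M$ is invariant, we may restart the evolution at any $z$. Part (a) then follows from Lemma 3(i).

For (b), we claim that for large $\alpha$ the condition $e_n(0)\le\eta_0$ implies

$$e_n(z)\le\tfrac12e_n(0)+\eta/4,\qquad Z_0\le z\le2Z_0. \tag{16}$$

Otherwise, take counterexamples with $\alpha_j\to\infty$. Pass to a subsequence in which the data converge weakly and the initial distances converge to some $e_*\le\eta_0$. Since $\mathcal O$ is compact, the weak limit is within $e_*$ of $\mathcal O$. By Lemma 3(ii), the limiting solution is at least $e_*/2+\eta/4$ away from $\mathcal O$ at some $z\in[Z_0,2Z_0]$. This contradicts Lemma 2.

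The right side of (16) is at most $\eta_0$, so the estimate can be iterated. Use $\lfloor z/Z_0\rfloor-1$ steps of length $Z_0$, and a final step of length between $Z_0$ and $2Z_0$. Summing the geometric series gives (b).

For (c), recall that $sR$ is stationary. The same contradiction argument, with $\eta_1\to0$ and $\alpha\to\infty$, gives $\|u(z)-sR_n\|\le\eta/2$ for $1\le z\le\max(Z,Z_0+1)$. Applying (b) from $z=1$ covers all larger $z$. $\square$

The statements about one well require nothing of the other wells beyond the bound $M$. The tolerance $\eta_0$ depends neither on $\eta$ nor on $\alpha$. Thus an array recovers from perturbations of a fixed size applied to all its wells at once.

## IV. Generation of soliton arrays by the phase modulation

**A. Prescribed patterns**

Theorem 1(c) requires closeness only in a weak norm, which a phase mask can provide. For a function $m(x,y)\in[0,1]$, define the binary mask

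$$\Pi_m=\mathrm{sgn}\,[\cos kx+\sin(\pi m/2)].$$

For constant $m$, it equals $+1$ on a fraction $(1+m)/2$ of each period, so its mean is $m$. If $m$ and $\psi$ are bounded and Lipschitz in a well, then

$$\|\psi\,(\Pi_m-m)\|_{H^{-1}(\Omega_n)}\le Ck^{-1/2}. \tag{17}$$

To see this, divide the well into squares of side $2\pi/k$. On each interior square the mean of $\psi(\Pi_m-m)$ is $O(1/k)$, because $\Pi_m$ is monotone in $m$. By the Poincaré inequality, these squares contribute $O(1/k)$ when tested against a unit vector of $H^1_0$. The squares meeting the rim have total area $O(1/k)$, and contribute $O(k^{-1/2})$.

**Theorem 2.** *In the setting of Theorem 1, let $U$ be a beam whose amplitude $|U|$ is bounded and Lipschitz. Let $\Lambda$ be any set of sites on whose wells $|U|^2\ge\rho_+$, and assign to them any phases $\vartheta_n$. Put $m=R_n/|U|$ and $\vartheta=\vartheta_n$ in these wells, and $m=\vartheta=0$ elsewhere. Apply the phase-only modulation*

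$$u(0)=U\,e^{i(\vartheta-\arg U)}\,\Pi_m.$$

*If $\alpha$ and $k$ are large enough, then for all $z\ge1$ the wells of $\Lambda$ are lit, all other wells are dark, and the barrier obeys Theorem 1(a). The prescribed phases are retained for $1\le z\le Z$, in the sense of Theorem 1(c).*

*The thresholds for $\alpha$ and $k$ do not depend on the sites, on $\Lambda$, or on the phases. They depend on the beam only through the supremum and the Lipschitz constant of $|U|$.*

*Proof.* The input has modulus $|U|$, so it lies in a fixed class $\mathcal B_M$. Apply (17) with $\psi=|U|e^{i\vartheta}$. In $H^{-1}(\Omega_n)$, the input is within $Ck^{-1/2}$ of $e^{i\vartheta_n}R_n$ for $n\in\Lambda$, and of zero otherwise. Theorem 1 completes the proof. $\square$

If a beam illuminates $\mathcal N$ wells at this intensity, then one grating and one beam produce all $2^{\mathcal N}$ patterns, with only the mask being changed. Widening the beam increases $\mathcal N$ without requiring a stronger grating or a finer mask. A plane wave produces infinite patterns. For a real Gaussian beam and $\vartheta_n=0$, phase steps of $0$ and $\pi$ suffice.

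**B. Fundamental and vortical inputs in a fixed structure**

The mask can also be made independent of the beam. Let the beam first cross a uniform section of the same medium, $-L<z<0$, where $V=0$. At $z=0$ it passes through $\Pi_m$, with

$$m=R_n/R_+\ \text{ in the wells of }\Lambda,\qquad m=0\ \text{ elsewhere},$$

and enters the grating. The uniform section levels the intensity before the mask shapes it.

**Theorem 3.** *In the setting of Theorem 1, let $u(-L)=U=\mathcal U(\mathbf r/w)$, where $\mathcal U$ is bounded and Lipschitz. Given a margin $0<\varsigma<\rho_-$, there is a length $L$ such that, for all sufficiently large $w$, $k$ and $\alpha$, the following holds for all $z\ge1$:*

- *a well of $\Lambda$ is lit if $|U(\mathbf r_n)|^2\ge\rho_-+\varsigma$;*
- *a well is dark if $|U(\mathbf r_n)|^2\le\rho_--\varsigma$, or if it is not in $\Lambda$.*

*The length and the thresholds depend on $\mathcal U$ only through its supremum and Lipschitz constant.*

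*Proof.* The supremum of $\mathcal U$ fixes $M$, and hence $\alpha_0$ and $\eta_1$. Let $\Psi_n$ solve $\Psi_n'=F(\Psi_n)$, with $\Psi_n(-L)=U(\mathbf r_n)$. It is a spatially constant solution in the uniform section. Estimate (9), centered at $\mathbf r_n$, gives

$$\|u(0^-)-\Psi_n(0)\|_{L^2(\Omega_n)}\le Ce^{CL}/w.$$

The intensity $\rho=|\Psi_n|^2$ obeys $\rho'=2\rho\Gamma(\rho)$. It tends to $\rho_+$ if it starts above $\rho_-+\varsigma$, and to zero if it starts below $\rho_--\varsigma$. The convergence is uniform over bounded initial values.

Since $|\Pi_m|=1$ almost everywhere, (17) yields

$$\|u(0^+)-\Psi_n(0)\,m\|_{H^{-1}(\Omega_n)}\le Ce^{CL}/w+Ck^{-1/2}.$$

Choose $L$ so that, in each case listed, $\Psi_n(0)m$ is within $\eta_1/2$ of the appropriate $sR_n$. Then choose $w$ and $k$ so that the right side is below $\eta_1/2$, and apply Theorem 1(c). Wells with intensities inside the margin cannot affect these conclusions. $\square$

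Take $\Lambda$ to be the full square lattice of period $d$, with the RC barrier and $k$ a multiple of $2\pi/d$. The whole structure is then transversely periodic. Consider the beams

$$U=A(r/w)^Se^{-r^2/2w^2}e^{iS\theta}.$$

For $S=0$ and $A^2>\rho_-$, Theorem 3 gives a solid array. Its radius and number of solitons are

$$w\sqrt{\ln(A^2/\rho_-)}\qquad\text{and}\qquad\frac{\pi w^2}{d^2}\ln\frac{A^2}{\rho_-}, \tag{18}$$

with relative errors that vanish as $w\to\infty$ and then $\varsigma\to0$. For $S\ge1$ and $A^2(S/e)^S>\rho_-$, it gives an annular array. The two radii are $w\sqrt{t_\pm}$, where $t_\pm$ are the positive roots of $A^2t^Se^{-t}=\rho_-$.

For the medium (2), solid arrays are therefore obtainable at every amplitude

$$A>\tfrac12\sqrt{5-\sqrt{17}}\approx0.468.$$

With the RC grating of Ref. [2] they were reported within $0.6\le A<2.5$, and stronger beams left a hole at the center. The present structure, for wide enough beams, lowers the threshold and removes the upper limit.

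## V. Conclusions

We have proved that a real grating and a phase mask convert a broad beam into any prescribed array of dissipative solitons, which persists for all propagation distances. This holds for the medium of Ref. [2], and for an open set of media specified by (3) and (4). Periodic, quasi-crystalline and random arrangements are covered alike. For a fixed periodic structure, the outcome follows an explicit intensity threshold.

The results have definite limits. They use both the graded wells (6) and a mask, so they do not establish the simulated dynamics in a plain RC or KP grating, or in a uniform medium. The explicit well radius requires a spacing $d>18$, which is larger than most spacings in Ref. [2]. The thresholds for $\alpha$, $k$ and $w$ are not evaluated numerically. The positions and profiles of the solitons are controlled for all $z$, while their relative phases are controlled over any finite distance chosen in advance and may drift later. Denser arrays, phase locking, and the inviscid case $\beta=0$ remain to be treated.
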